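\documentclass[10pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,bbm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbbm 1}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\title{A short proof of the weak Mittleman conjecture for the Dirac--Fock model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dirac--Fock model, electron-positron Hartree--Fock model, Mittleman's max-min principle.}
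\subjclass[2010]{35Q40, 46N50, 81V55}

\begin{document}

\begin{abstract}
We give a short proof of Meng's theorem that the Dirac--Fock ground state energy lies between Mittleman's max-min energy $e_q$ and $e_q+C\alpha^2c^{-4}$, where $\alpha$ is the coupling constant and the speed of light $c$ is large. Both bounds come from one identity for the energy. The proof uses no minimizers, no retraction and no information on the filling of shells. It works for bounded $\alpha$ and for any total charge. We also show that the lower bound needs a restriction on the Dirac seas entering the max-min.
\end{abstract}

\maketitle

\section{Introduction}

The inner electrons of a heavy atom are relativistic, and their description should in principle be derived from quantum electrodynamics. Mittleman \cite{mittleman} proposed such a derivation for the Dirac--Fock (DF) model, in which the polarization of the vacuum is ignored. Meng \cite{meng} proved that it gives the DF ground state energy up to an error $\mathcal O(\alpha^2/c^4)$. The purpose of this paper is to give an elementary, self-contained proof of that result.

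The DF model goes back to Swirles \cite{swirles}. Its energy functional $\E$ is unbounded below, and its solutions were first constructed as min-max critical points \cite{ES99,paturel}. Esteban and S\'er\'e \cite{ES01} singled out a ground state among them for large $c$. Later S\'er\'e \cite{sere} defined the ground state energy $E_q$ of $q$ electrons by minimizing $\E$ over the density matrices $\gamma$ that live in the range of their own positive spectral projector $P^+_\gamma$.

In the electron-positron Hartree--Fock (ep-HF) model \cite{BBHS,BFHS}, the Dirac sea is instead fixed in advance. Mittleman's energy $e_q$ is obtained by minimizing over the states and then maximizing over the seas. The equality $E_q=e_q$ is known for weakly interacting closed shells \cite{BES,HS} and for one electron \cite{BHS}. For certain open shells, no DF solution with its own sea realizes the max-min \cite{BES}. The general result is \cite[Theorem 2.11]{meng}, called there the weak Mittleman conjecture: for small $\alpha$ and large $c$,
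\begin{equation}\label{eq:main}
e_q\le E_q\le e_q+C\frac{\alpha^2}{c^4}.
\end{equation}
Building on \cite{meng}, the paper \cite{meng2} extends the bound $\mathcal O(c^{-4})$ to neutral systems.

The proof in \cite{meng} starts from the existence of minimizers in both models \cite{sere,BFHS} and from uniform bounds on their orbitals. The second inequality is then obtained by a second-order analysis of S\'er\'e's retraction, which is the limit of the iterates of $\gamma\mapsto P_\gamma^+\gamma P_\gamma^+$. For the first inequality, Meng shows that DF minimizers have no unfilled shells. This identifies $E_q$ with the min-max level of \cite{ES01}, which had been compared with $e_q$ in \cite{BES}.

Our proof (Theorem \ref{th:main}) uses none of these results. It is based on the relation
\begin{equation}\label{eq:relation}
g=P_g^+\,\gamma\,P_g^+
\end{equation}
between two density matrices. This relation makes $g$ an admissible DF state. Since $\E$ is quadratic, it also gives an exact formula for $\E(g)-\E(\gamma)$. The difference is nonnegative and is controlled by the part of $\gamma$ lying in the sea of $g$ (Proposition \ref{prop:compare}). We solve \eqref{eq:relation} in both directions.
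\begin{itemize}
\item Given $g$ and a sea, finding $\gamma$ orthogonal to that sea is a linear problem, solved by a Neumann series. This gives $e_q\le E_q$.
\item Given $\gamma$, the right-hand side of \eqref{eq:relation} is a contraction in $g$. One estimate on the overlap with the sea (Proposition \ref{prop:overlap}) then gives $E_q\le e_q+C\alpha^2c^{-4}$.
\end{itemize}
The overlap estimate involves only the kinetic energy. It therefore applies to all states of nonpositive energy, and this is why minimizers and their equations are not needed. We do not reprove the no-unfilled-shells theorem of \cite{meng}, which plays no role here.

Several ideas are borrowed. Correcting a trial state into an admissible one at a small cost is the plan of \cite{FLT,meng}, where the retraction is used. The gain of a factor $1/c$ from a commutator appears in another form in \cite[Section 5]{meng}. The fact that the energy decreases in the directions of the sea underlies \cite{ES99,ES01}. The contraction principle was applied to a different map in \cite{HS}, to solve the DF equations for closed shells. Our removal of positrons adapts arguments of \cite{BBHS,BFHS}, and the Coulomb and Lipschitz bounds of Appendix \ref{app:estimates} are variants of those in \cite{sere}.

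Section \ref{sec:models} contains the definitions and the statements. Section \ref{sec:properties} collects three properties of the DF model, from which the theorem is deduced in Section \ref{sec:proof}. The overlap estimate is proved in Section \ref{sec:overlap}. Appendix \ref{app:estimates} proves the operator inequalities used along the way, and Appendix \ref{app:counter} shows that the seas cannot be left unrestricted.

\section{Models and main results}\label{sec:models}

Let $\cH=L^2(\mathbb R^3;\mathbb C^4)$ and $H^s=H^s(\mathbb R^3;\mathbb C^4)$. The free Dirac operator $\D=-ic\,\boldsymbol\alpha\cdot\nabla+c^2\beta$, with the usual Dirac matrices, is self-adjoint on $H^1$ and satisfies $\D^2=c^4-c^2\Delta$. Its positive and negative spectral projectors are $\Lambda^\pm$.

We write $\|\cdot\|$ for the norm of $\cH$ and for the operator norm, and $\|\cdot\|_1$ for the norm of the trace class $\sigma_1$. On $H^{1/2}$ we use the norm $\|u\|_c=\||\D|^{1/2}u\|$, and $\|\cdot\|_c$ also denotes the corresponding operator norm. Let $X$ be the space of self-adjoint operators $\gamma$ such that
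\[
\|\gamma\|_{X_c}:=\big\||\D|^{1/2}\gamma|\D|^{1/2}\big\|_1<\infty .
\]
For $\gamma\in X$, expressions such as $\Tr(\D\gamma)$ are understood in the sense of quadratic forms on $H^{1/2}$.

The nuclei are described by a nonnegative measure $\mu$ of mass $Z$, and $V=\mu*|x|^{-1}$. For two spinors $u,v$ we put
\[
\phi_{u,v}(x)=\int_{\mathbb R^3}\frac{u(y)^*v(y)}{|x-y|}\,dy .
\]
A self-adjoint trace-class operator $\gamma=\sum_jn_j\proj{u_j}$ has density $\rho_\gamma=\sum_j n_j|u_j|^2$ and creates the mean field
\begin{equation}\label{eq:W}
W_\gamma f=\Big(\rho_\gamma*\frac1{|x|}\Big)f-\int_{\mathbb R^3}\frac{\gamma(\cdot,y)f(y)}{|\cdot-y|}\,dy
=\sum_jn_j\big(\phi_{u_j,u_j}f-\phi_{u_j,f}\,u_j\big).
\end{equation}
The DF operator and its spectral projectors are
\[
\D_\gamma=\D-V+\alpha W_\gamma,\qquad P^+_\gamma=\one_{(0,\infty)}(\D_\gamma),\qquad P^-_\gamma=1-P^+_\gamma .
\]
The DF functional is defined on $X$ by
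\[
\E(\gamma)=\Tr\big((\D-V-c^2)\gamma\big)+\frac\alpha2\Tr(W_\gamma\gamma).
\]
It is quadratic, so that
\begin{equation}\label{eq:expand}
\E(g+h)=\E(g)+\Tr\big((\D_g-c^2)h\big)+\frac\alpha2\Tr(W_hh),\qquad g,h\in X.
\end{equation}

\subsection{The Dirac--Fock energy}
For an integer $q\ge1$, let
\[
\cS_q=\{\gamma\in\sigma_1;\ 0\le\gamma\le1,\ \Tr\,\gamma\le q\},\qquad
\Gamma_q=\cS_q\cap X,\qquad
\Gamma_q^+=\{\gamma\in\Gamma_q;\ \gamma=P^+_\gamma\gamma P^+_\gamma\}.
\]
Following \cite{sere}, the DF ground state energy is
\[
E_q=\inf_{\gamma\in\Gamma^+_q}\E(\gamma).
\]

\subsection{The electron--positron Hartree--Fock energy}
Let $P$ be an orthogonal projector on $\cH$ which is bounded on $H^{1/2}$. The associated Dirac sea is $1-P$. The ep-HF states and their lowest energy are
\[
\Gamma_q(P)=\{\gamma\in X;\ P-1\le\gamma\le P,\ P\gamma(1-P)=0,\ 0\le\Tr\,\gamma\le q\},\qquad
e_q(P)=\inf_{\gamma\in\Gamma_q(P)}\E(\gamma).
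\]
Thus $e_q(P^+_g)$ is the quantity $e_q^{(g)}$ of \cite{meng}. Conditions under which these infima are attained are given in \cite{sere,BFHS}, but we will not need them.

\subsection{Mittleman's energy}
Given a family $\mathcal P$ of such projectors, Mittleman's energy is
\[
e_q=\sup_{P\in\mathcal P}e_q(P).
\]
We measure the size of $\mathcal P$ with a notion taken from \cite{ES01} and \cite[Definition 2]{BES}.

\begin{definition}
The projector $P$ is \emph{$\varepsilon$-close to $\Lambda^+$} if $\|P-\Lambda^+\|_c\le\varepsilon$.
\end{definition}

For any $\varepsilon>0$, all the projectors $P^+_g$ with $g\in\Gamma_q$ are $\varepsilon$-close to $\Lambda^+$ once $c$ is large, by \eqref{eq:lip}. Much larger $g$ are allowed as well. If $c\ge24Z$, every member of the family
\begin{equation}\label{eq:family}
\{P^+_g;\ g\in X,\ \alpha\|g\|_1\le c/6\}
\end{equation}
is $\frac34$-close to $\Lambda^+$. Indeed, \eqref{eq:hardy} gives $\|(\D_g-\D)f\|\le\frac34\|\D f\|$, and \eqref{eq:close} applies.

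\subsection{Main results}

\begin{theorem}[Weak Mittleman conjecture]\label{th:main}
Fix $q\ge1$, $Z>0$, $\alpha_0>0$ and $0<\varepsilon<1$. There are constants $c_0$ and $C$, depending only on these numbers, such that the following holds for $0<\alpha\le\alpha_0$ and $c\ge c_0$.
\begin{enumerate}
\item[(i)] If $P$ is $\varepsilon$-close to $\Lambda^+$, then $e_q(P)\le E_q$.
\item[(ii)] If $g_0\in\Gamma^+_q$ and $\E(g_0)\le0$, then $E_q\le e_q(P^+_{g_0})+C\alpha^2c^{-4}$.
\end{enumerate}
Consequently
\[
e_q\le E_q\le e_q+C\frac{\alpha^2}{c^4}
\]
whenever $\mathcal P$ consists of projectors $\varepsilon$-close to $\Lambda^+$ and contains one projector $P^+_{g_0}$ as in \textup{(ii)}.
\end{theorem}

One may take $g_0=0$, so the sea of $\D-V$ already gives the stated accuracy. In particular the theorem applies to the family $\{P_g^+;\ g\in\Gamma_q\}$, to the family \eqref{eq:family}, and to the family of all $\varepsilon$-close projectors. One may also take for $g_0$ a DF minimizer, which is the choice made in \cite[Proposition 4.1]{meng}. We assume neither that $\alpha$ is small nor that $\alpha q<Z$.

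\begin{remark}[The family of seas in \cite{meng}]
In the arXiv text of \cite{meng}, the supremum is written over the seas of all $g\in X$, with no bound on $g$. The second inequality in \eqref{eq:main} holds for that family too, by (ii). The first inequality is deduced there from \cite[Formula (13)]{BES}, where $g$ ranges only over projectors of rank $q$. Part (i) covers those seas and many more. Some restriction has to be understood, because without one the first inequality is false, as the next statement shows.
\end{remark}

\begin{proposition}[Unrestricted seas]\label{prop:counter}
Let $\mu=Z\delta_0$, $c>2Z$ and $q\ge1$. For every sufficiently small $\alpha>0$ there is $g\in X$, with $\Tr\,g=0$, such that $e_q(P^+_g)>E_q$.
\end{proposition}

The proof is in Appendix \ref{app:counter}. It is not needed for Theorem \ref{th:main}.

\section{Three properties of the DF model}\label{sec:properties}

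We set
\[
b=1+2Z+4\alpha_0q,\qquad M=32b^2 .
\]
In Sections \ref{sec:properties}--\ref{sec:overlap} we assume $0<\alpha\le\alpha_0$ and $c\ge18b$, and $C$ denotes constants depending only on $q,Z,\alpha_0$. We measure states by the shifted kinetic energy and its mean-field analogue,
\[
K=|\D|-c^2+M,\qquad K_g=|\D_g|-c^2+M .
\]
Lemma \ref{lem:K} shows that $1\le K\le|\D|$ and that, for $g\in\cS_q$, the operator $\D_g$ is self-adjoint on $H^1$ with
\begin{equation}\label{eq:equiv}
\tfrac12|\D|\le|\D_g|\le\tfrac32|\D|,\qquad \tfrac12K\le K_g\le\tfrac32K,\qquad \|P^\pm_g\|_c\le\sqrt3 .
\end{equation}

The first property is the source of the rate $\alpha^2c^{-4}$.

\begin{proposition}[Overlap with the sea]\label{prop:overlap}
Let $g_0,g\in\Gamma^+_q$. For every $u\in P^+_{g_0}H^{1/2}$,
\[
\|P^-_gu\|_c\le C\frac{\alpha}{c^2}\,\Tr\big(K(g_0+g)\big)\,\|K^{1/2}u\| .
\]
\end{proposition}

We prove it in Section \ref{sec:overlap}. The other two properties take only a few lines.

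\subsection{The energy controls the kinetic energy}

\begin{lemma}\label{lem:apriori}
Let $g,\gamma\in\Gamma_q$ satisfy $\gamma=P^+_g\gamma P^+_g$ and $\E(\gamma)\le0$. Then
\[
\E(\gamma)\ge-Mq,\qquad \Tr(K\gamma)\le3Mq,\qquad \Tr(|\D|\gamma)\le4qc^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:kato} and \eqref{eq:symbol}, we have $W_\gamma\ge0$ and $\alpha W_g\le b|\nabla|\le K/6$. Hence, by \eqref{eq:equiv},
\[
\E(\gamma)\ge\Tr\big((\D_g-c^2-\alpha W_g)\gamma\big)=\Tr\big((K_g-M-\alpha W_g)\gamma\big)\ge\tfrac13\Tr(K\gamma)-Mq .
\]
This gives the first two bounds. The third follows from $|\D|\le K+c^2$ and $M\le c^2$.
\end{proof}

\subsection{The cost of a self-consistent projection}
In the next statement, $\gamma$ is not required to satisfy $\gamma\le1$ or $\Tr\,\gamma\le q$.

\begin{proposition}[Energy comparison]\label{prop:compare}
Let $\gamma\in X$ satisfy $\gamma\ge0$ and $4\pi\alpha\,\Tr(|\D|\gamma)\le c^3$. If $g\in\Gamma_q$ and $g=P^+_g\gamma P^+_g$, then
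\[
c^2\,\Tr(P^-_g\gamma)\le\E(g)-\E(\gamma)\le3\,\Tr\big(|\D|P^-_g\gamma P^-_g\big).
\]
\end{proposition}

\begin{proof}
Put $h=\gamma-g$ and $\delta=\Tr(|\D|P^-_g\gamma P^-_g)$. We have $P^+_ghP^+_g=0$ and $P^-_ghP^-_g=P^-_g\gamma P^-_g$. Since $\D_g$ commutes with $P_g^\pm$, the expansion \eqref{eq:expand} becomes
\begin{equation}\label{eq:identity}
\E(g)-\E(\gamma)=c^2\,\Tr(P^-_g\gamma)+\Tr\big(|\D_g|P^-_g\gamma P^-_g\big)-\frac\alpha2\Tr(W_hh).
\end{equation}
The first term on the right is at most $\delta$, and the second lies in $[\delta/2,3\delta/2]$ by \eqref{eq:equiv}. It remains to bound the third by $\delta/2$ in absolute value.

Write $h=\gamma P^-_g+P^-_g\gamma P^+_g$ and $\gamma=\gamma^{1/2}\gamma^{1/2}$. The Cauchy--Schwarz inequality for Hilbert--Schmidt operators and $\|P^+_g\|_c\le\sqrt3$ give
\[
\|h\|_{X_c}^2\le(1+\sqrt3)^2\,\Tr(|\D|\gamma)\,\delta\le8\,\Tr(|\D|\gamma)\,\delta .
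\]
By \eqref{eq:quadratic}, $\frac\alpha2|\Tr(W_hh)|\le2\pi\alpha c^{-3}\,\Tr(|\D|\gamma)\,\delta\le\delta/2$.
\end{proof}

\section{Comparison of the DF and ep-HF energies}\label{sec:proof}

The state $0$ belongs to $\Gamma_q^+$ and to every $\Gamma_q(P)$. In both infima we may therefore keep only the states of nonpositive energy.

\begin{proof}[Proof of Theorem \ref{th:main} \textup{(i)}]
Let $g=\sum_jn_j\proj{u_j}\in\Gamma^+_q$, with $n_j>0$, satisfy $\E(g)\le0$. We construct a state in $\Gamma_q(P)$ whose energy is at most $\E(g)$.

By \eqref{eq:lip}, $\|P-P^+_g\|_c\le\frac{1+\varepsilon}2<1$ for large $c$. Hence
\[
L=P\,(1+P-P^+_g)^{-1}
\]
is well defined on $H^{1/2}$, with $\|L\|_c\le4/(1-\varepsilon)$. From $P^+_gP=P^+_g(1+P-P^+_g)$ we get $P^+_gL=P^+_g$. The nonnegative operator $\gamma=\sum_jn_j\proj{Lu_j}$ therefore satisfies
\[
\gamma=P\gamma P,\qquad P^+_g\gamma P^+_g=g,\qquad \Tr(|\D|\gamma)\le4qc^2\|L\|_c^2 .
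\]
The last bound comes from Lemma \ref{lem:apriori}. For large $c$, Proposition \ref{prop:compare} applies and gives
\[
\E(\gamma)\le\E(g)-c^2m,\qquad\text{where } m=\Tr(P^-_g\gamma)\ge0 .
\]

We now normalize $\gamma$. We have $\Tr\,\gamma=\Tr\,g+m\le q(1+m)$ and
\[
\|\gamma\|\le\|\gamma^{1/2}P^+_g\gamma^{1/2}\|+\|\gamma^{1/2}P^-_g\gamma^{1/2}\|\le\|g\|+m\le1+m .
\]
Thus $\gamma/(1+m)\in\Gamma_q(P)$. Since $\Tr(W_\gamma\gamma)\ge0$, and $\E(g)\ge-Mq\ge-c^2$ for large $c$,
\[
e_q(P)\le\E\Big(\frac{\gamma}{1+m}\Big)\le\frac{\E(\gamma)}{1+m}\le\frac{\E(g)-c^2m}{1+m}\le\E(g).
\]
The conditions imposed on $c$ depend only on $q,Z,\alpha_0,\varepsilon$. Taking the infimum over $g$ proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} \textup{(ii)}]
Write $P=P^+_{g_0}$.

\medskip
\textbf{Step 1. Removing the positrons.} A state $\widetilde\gamma\in\Gamma_q(P)$ has the form $\gamma_+-\gamma_-$, with $\gamma_\pm\in X$, $0\le\gamma_+\le P$ and $0\le\gamma_-\le1-P$. Put
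\[
s=\frac q{\max(q,\Tr\,\gamma_+)},\qquad\gamma=s\gamma_+\in\Gamma_q,\qquad h=\widetilde\gamma-\gamma=(1-s)\gamma_+-\gamma_- .
\]
Then $\Tr\,h\le0$, because either $s=1$ or $\Tr\,\gamma=q$. Moreover $|h|=(1-s)\gamma_++\gamma_-\le1$, and
\[
\Tr(\D_{g_0}h)=\Tr(|\D_{g_0}||h|)\ge\frac c2\Tr(|\nabla||h|).
\]
By \eqref{eq:kato} we also have $\pm(\D_\gamma-\D_{g_0})\le\frac\pi2\alpha q|\nabla|$. So \eqref{eq:expand} and \eqref{eq:exchange} give
\[
\E(\widetilde\gamma)-\E(\gamma)\ge\Big(\frac c2-\frac{\pi\alpha q}2-\frac{\pi\alpha}4\Big)\Tr(|\nabla||h|)\ge0 .
\]
It therefore suffices to prove $E_q\le\E(\gamma)+C\alpha^2c^{-4}$ for $\gamma\in\Gamma_q$ with $\gamma=P\gamma P$ and $\E(\gamma)\le0$. Fix such a $\gamma$. Lemma \ref{lem:apriori} applies to both $\gamma$ and $g_0$.

\medskip
\textbf{Step 2. Solving \eqref{eq:relation} for $g$.} The map $g\mapsto P^+_g\gamma P^+_g$ sends the closed subset $\cS_q$ of $\sigma_1$ into itself. By \eqref{eq:lip},
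\[
\|P^+_g\gamma P^+_g-P^+_{g'}\gamma P^+_{g'}\|_1\le2q\|P^+_g-P^+_{g'}\|\le\frac Cc\|g-g'\|_1 .
\]
For large $c$ it is a contraction, so it has a fixed point $g=P^+_g\gamma P^+_g$. As $P^+_g$ is bounded on $H^{1/2}$, we have $g\in X$, and hence $g\in\Gamma^+_q$. As $P^+_g$ commutes with $K_g$, \eqref{eq:equiv} yields
\[
\Tr(Kg)\le2\,\Tr(K_gg)\le2\,\Tr(K_g\gamma)\le3\,\Tr(K\gamma)\le9Mq .
\]

\medskip
\textbf{Step 3. Conclusion.} We apply Proposition \ref{prop:overlap} to the eigenfunctions of $\gamma$ and sum. This gives
\[
\Tr\big(|\D|P^-_g\gamma P^-_g\big)\le C\frac{\alpha^2}{c^4}\,(12Mq)^2\,\Tr(K\gamma)\le C\frac{\alpha^2}{c^4}.
\]
Since $\Tr(|\D|\gamma)\le4qc^2$, Proposition \ref{prop:compare} applies for large $c$. Thus
\[
E_q\le\E(g)\le\E(\gamma)+C\frac{\alpha^2}{c^4}.\qedhere
\]
\end{proof}

\section{Estimate of the overlap with the sea}\label{sec:overlap}

By \eqref{eq:W}, both the direct and the exchange term multiply a spinor by a scalar function $\phi_{u,v}$. Such a function couples positive and negative energies only at order $1/c$.

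\begin{lemma}\label{lem:phi}
For $g,g'\in\cS_q$ and $u,v\in H^{1/2}$,
\[
\|P^-_g\,\phi_{u,v}\,P^+_{g'}\|\le\frac Cc\|K^{1/2}u\|\,\|K^{1/2}v\| .
\]
\end{lemma}

\begin{proof}
We may assume $\|K^{1/2}u\|=\|K^{1/2}v\|=1$. Then $\|\phi_{u,v}\|_\infty\le\pi/2$ by \eqref{eq:phi} and \eqref{eq:symbol}. By \eqref{eq:lip}, replacing $P^-_g$ and $P^+_{g'}$ by $\Lambda^-$ and $\Lambda^+$ costs at most $C/c$.

Split $u=u_1+u_2$ into its parts with momenta $|p|\le c$ and $|p|>c$, and split $v$ in the same way. By \eqref{eq:symbol},
\[
\|\nabla u_1\|^2\le3,\qquad c^2\|u_2\|^2\le c\,\||\nabla|^{1/2}u_2\|^2\le3,
\]
and likewise for $v$. Let $\phi=\phi_{u_1,v_1}$. From \eqref{eq:phi} we get $\|\nabla\phi\|_\infty\le12$ and
\[
\|\phi_{u,v}-\phi\|_\infty\le\|\phi_{u_1,v_2}\|_\infty+\|\phi_{u_2,v_1}\|_\infty+\|\phi_{u_2,v_2}\|_\infty\le\frac6c+\frac6c+\frac{3\pi}{2c}.
\]
Finally, $\Lambda^-\phi\Lambda^+=\Lambda^-[\phi,\Lambda^+]$ has norm at most $12/c$ by \eqref{eq:commutator}.
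\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:overlap}]
Let $f\in P^+_{g_0}H^1$, and let $\gamma=\sum_jn_j\proj{u_j}$, with $n_j>0$, be either $g$ or $g_0$. Then $u_j=P^+_\gamma u_j$. So \eqref{eq:W}, Lemma \ref{lem:phi} and $K\ge1$ give
\[
\|P^-_gW_\gamma f\|\le\sum_jn_j\Big(\|P^-_g\phi_{u_j,u_j}P^+_{g_0}\|\,\|f\|+\|P^-_g\phi_{u_j,f}P^+_\gamma\|\,\|u_j\|\Big)\le\frac Cc\Tr(K\gamma)\|K^{1/2}f\| .
\]
With $N=\Tr(K(g_0+g))$, it follows from \eqref{eq:equiv} that
\[
\|P^-_g(\D_g-\D_{g_0})f\|\le\frac{C\alpha N}c\|K_{g_0}^{1/2}f\| .
\]
Now use Lemma \ref{lem:resolvent} with $A=\D_g$, $B=\D_{g_0}$, $S=1$ and $\Pi=P^-_g$. We have $\Pi(P_A-P_B)u=-P^-_gu$, and $u_t=(\D_{g_0}-it)^{-1}u$ belongs to $P^+_{g_0}H^1$. Since $K_{g_0}$ is a function of $\D_{g_0}$, we obtain
\[
\big\||\D_g|^{1/2}P^-_gu\big\|^2\le\frac{C\alpha^2N^2}{c^2}\int_{\mathbb R}\|K_{g_0}^{1/2}u_t\|^2\,dt
=\frac{C\pi\alpha^2N^2}{c^2}\big\||\D_{g_0}|^{-1/2}K_{g_0}^{1/2}u\big\|^2 .
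\]
The claim follows from $|\D_{g_0}|\ge c^2/2$ and \eqref{eq:equiv}.
\end{proof}

\appendix

\section{Elementary operator estimates}\label{app:estimates}

We use the inequalities of Hardy and Kato \cite[Chapter V, \S5]{kato}: for every $a\in\mathbb R^3$,
\[
\big\||x-a|^{-1}f\big\|\le2\|\nabla f\|,\qquad |x-a|^{-1}\le\frac\pi2|\nabla| .
\]

\begin{lemma}[Coulomb terms]\label{lem:coulomb}
We have $\phi_{v,u}=\overline{\phi_{u,v}}$ and
\begin{equation}\label{eq:phi}
\begin{gathered}
\|\phi_{u,v}\|_\infty\le2\|u\|\,\|\nabla v\|,\qquad
\|\phi_{u,v}\|_\infty\le\frac\pi2\||\nabla|^{1/2}u\|\,\||\nabla|^{1/2}v\|,\\
\|\nabla\phi_{u,v}\|_\infty\le4\|\nabla u\|\,\|\nabla v\| .
\end{gathered}
\end{equation}
For self-adjoint $h\in\sigma_1$ and for $0\le\gamma\in\sigma_1$,
\begin{gather}
\|Vf\|\le2Z\|\nabla f\|,\qquad\|W_hf\|\le4\|h\|_1\|\nabla f\|,\label{eq:hardy}\\
0\le W_\gamma\le\rho_\gamma*|x|^{-1}\le\frac\pi2\Tr(\gamma)\,|\nabla| .\label{eq:kato}
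\end{gather}
For $h\in X$, the operator $W_h$ is bounded and
\begin{gather}
|\Tr(W_hh)|\le\frac\pi{2c^3}\|h\|_{X_c}^2,\label{eq:quadratic}\\
\Tr(W_hh)\ge-\frac\pi2\Tr(|\nabla||h|)\quad\text{if }\|h\|\le1 .\label{eq:exchange}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{eq:phi} follow from the inequalities of Cauchy--Schwarz, Hardy and Kato. For a nonnegative measure $\nu$, Hardy's inequality gives $\|(\nu*|x|^{-1})f\|\le2\nu(\mathbb R^3)\|\nabla f\|$. Together with $\|\phi_{u,f}u\|\le2\|u\|^2\|\nabla f\|$, this proves \eqref{eq:hardy}.

The exchange term $\langle f,\phi_{u,f}u\rangle$ is nonnegative, because $|x|^{-1}$ is a positive definite kernel. It is at most $\langle f,\phi_{u,u}f\rangle$ by the Cauchy--Schwarz inequality. With Kato's inequality, this proves \eqref{eq:kato}.

Diagonalizing $|\D|^{1/2}h|\D|^{1/2}$, we can write $h=\sum_jn_j\proj{u_j}$ with $\|u_j\|_c=1$ and $\sum_j|n_j|=\|h\|_{X_c}$. Then $\|u_j\|^2\le c^{-2}$ and $\|W_{\proj{u_j}}\|\le\|\phi_{u_j,u_j}\|_\infty\le\frac\pi{2c}$. Hence $\|h\|_1\le c^{-2}\|h\|_{X_c}$ and $\|W_h\|\le\frac\pi{2c}\|h\|_{X_c}$, which gives \eqref{eq:quadratic}.

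For \eqref{eq:exchange}, drop the nonnegative direct term and use Kato's inequality in the variable $x$:
\[
-\Tr(W_hh)\le\iint\frac{|h(x,y)|^2}{|x-y|}\,dx\,dy\le\frac\pi2\Tr(|\nabla|h^2)\le\frac\pi2\Tr(|\nabla||h|).\qedhere
\]
\end{proof}

\begin{lemma}[Kinetic energy]\label{lem:K}
Let $\alpha\le\alpha_0$ and $c\ge18b$. Then $1\le K\le|\D|$, and the symbol of $K$ satisfies
\begin{equation}\label{eq:symbol}
K(p)\ge M+\tfrac13\min(|p|^2,c|p|)\ge6b|p| .
\end{equation}
For $g\in\cS_q$, the operator $\D_g$ is self-adjoint on $H^1$ and \eqref{eq:equiv} holds.
\end{lemma}

\begin{proof}
The statements on $K$ follow from $K(p)=M+c^2|p|^2/(\sqrt{c^4+c^2|p|^2}+c^2)$, $M=32b^2$ and $c\ge18b$. By \eqref{eq:hardy},
\begin{equation}\label{eq:relative}
\|(\D_g-\D)f\|\le b\|\nabla f\|\le\frac bc\|\D f\|,
\end{equation}
so $\D_g$ is self-adjoint on $H^1$ by the Kato--Rellich theorem. Using $\|\D f\|\le c^2\|f\|+c\|\nabla f\|$ and $2bc+b^2\le c^2/8$, we find
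\[
\big|\|\D_gf\|^2-\|\D f\|^2\big|\le2bc^2\|f\|\|\nabla f\|+(2bc+b^2)\|\nabla f\|^2\le\frac{c^2}4\big(M\|f\|^2+\|\nabla f\|^2\big).
\]
Moreover $c^2(M-\Delta)=Mc^2+(|\D|+c^2)(|\D|-c^2)\le2|\D|K$. Thus $\pm(\D_g^2-\D^2)\le\frac12|\D|K$ as forms on $H^1$. Since $K$ commutes with $|\D|$ and $K\le|\D|$, this implies
\[
\big(|\D|-\tfrac12K\big)^2\le\D_g^2\le\big(|\D|+\tfrac12K\big)^2 .
\]
The square root is operator monotone, so $\pm(|\D_g|-|\D|)\le\frac12K$. This gives the first two statements in \eqref{eq:equiv}. The third follows from the first, because $P^\pm_g$ commutes with $|\D_g|$.
\end{proof}

All our estimates on spectral projectors come from the following form of a classical resolvent formula.

\begin{lemma}[Resolvent estimate]\label{lem:resolvent}
Let $A,B$ be self-adjoint operators with domain $H^1$ and bounded inverses, and let $P_A,P_B$ be their positive spectral projectors. Let $S$ be bounded on $\cH$ and on $H^1$, and let $\Pi$ be a spectral projector of $A$. For $u\in\cH$ put $u_t=(B-it)^{-1}u$. Then
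\begin{equation}\label{eq:resolvent}
\big\||A|^{1/2}\Pi(P_AS-SP_B)u\big\|^2\le\frac1{4\pi}\int_{\mathbb R}\|\Pi(AS-SB)u_t\|^2\,dt .
\end{equation}
Moreover, for every Borel function $F$,
\begin{equation}\label{eq:integral}
\int_{\mathbb R}\|F(B)u_t\|^2\,dt=\pi\big\|F(B)|B|^{-1/2}u\big\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The identity \eqref{eq:integral} follows from the spectral theorem and $\int_{\mathbb R}(\lambda^2+t^2)^{-1}dt=\pi/|\lambda|$. The spectral theorem also shows that $\frac1{2\pi}\int_{-T}^T(A-it)^{-1}dt$ converges strongly to $P_A-\frac12$ as $T\to\infty$, and similarly for $B$. Since
\[
(A-it)^{-1}S-S(B-it)^{-1}=-(A-it)^{-1}(AS-SB)(B-it)^{-1},
\]
we obtain, for every $w\in\cH$,
\[
|\langle w,\Pi(P_AS-SP_B)u\rangle|\le\frac1{2\pi}\int_{\mathbb R}\|(A+it)^{-1}w\|\,\|\Pi(AS-SB)u_t\|\,dt .
\]
Apply the Cauchy--Schwarz inequality and $\int_{\mathbb R}\|(A+it)^{-1}w\|^2dt=\pi\||A|^{-1/2}w\|^2$. Then \eqref{eq:resolvent} follows by duality.
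\end{proof}

\begin{lemma}[Spectral projectors]\label{lem:projectors}
Let $B$ be as in Lemma \ref{lem:resolvent}, and let $A$ be symmetric on $H^1$ with $\|(A-B)f\|\le\kappa\|Bf\|$ for some $\kappa\le\frac34$. Then $A$ is self-adjoint with a bounded inverse, and
\begin{equation}\label{eq:close}
\big\||B|^{1/2}(P_A-P_B)u\big\|\le\kappa\big\||B|^{1/2}u\big\|,\qquad u\in H^{1/2}.
\end{equation}
For $\alpha\le\alpha_0$, $c\ge18b$ and $g,g'\in\cS_q$, the bounds
\begin{equation}\label{eq:lip}
\|P^+_g-\Lambda^+\|\le\frac Cc,\qquad\|P^+_g-P^+_{g'}\|\le\frac Cc\|g-g'\|_1
\end{equation}
hold, and they also hold with the operator norm $\|\cdot\|_c$ in place of $\|\cdot\|$. For every bounded Lipschitz function $\phi:\mathbb R^3\to\mathbb C$,
\begin{equation}\label{eq:commutator}
\|[\Lambda^+,\phi]\|\le\frac1c\|\nabla\phi\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
The operator $A$ is self-adjoint by the Kato--Rellich theorem. From $\|Af\|\ge\frac14\|Bf\|$ we get $|A|\ge\frac14|B|$. Now \eqref{eq:close} follows from \eqref{eq:resolvent} with $S=\Pi=1$ and \eqref{eq:integral} with $F(B)=B$.

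We apply \eqref{eq:close} to the pair $(\D_g,\D)$ with $\kappa=b/c$, and to the pair $(\D_g,\D_{g'})$ with $\kappa=5\alpha\|g-g'\|_1/c$. These values are admissible by \eqref{eq:hardy} and \eqref{eq:relative}. In view of \eqref{eq:equiv}, this proves \eqref{eq:lip} for $\|\cdot\|_c$. A self-adjoint operator that is bounded on $H^{1/2}$ has the same norm on the dual space. By interpolation, the bounds also hold on $\cH$.

For \eqref{eq:commutator}, take $A=B=\D$, $S=\phi$ and $\Pi=1$ in \eqref{eq:resolvent}. Then use $\|[\D,\phi]\|\le2c\|\nabla\phi\|_\infty$, the identity \eqref{eq:integral} with $F=1$, and $|\D|\ge c^2$.
\end{proof}

\section{Unrestricted Dirac seas}\label{app:counter}

When $g$ is not bounded in any norm, its exchange field can push any finite number of bound states into the sea. The electrons then lose almost all their binding energy.

\begin{proof}[Proof of Proposition \ref{prop:counter}]
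For $c>2Z$, the operator $\D_0=\D-Z/|x|$ is self-adjoint on $H^1$. Its spectrum in $(-c^2,c^2)$ is a sequence of positive eigenvalues of finite multiplicity converging to $c^2$ \cite[Section 7.4]{thaller}. Let $u$ be a normalized eigenfunction with eigenvalue $\lambda\in(0,c^2)$. Since $W_{\proj u}u=0$, the state $\proj u$ belongs to $\Gamma^+_q$, and
\[
E_q\le\lambda-c^2 .
\]
Choose $\tau\in(0,c^2)$ outside the spectrum of $\D_0$ such that $q(c^2-\tau)<c^2-\lambda$. Set
\[
G=\D_0-\tau,\qquad B=\D_0-c^2\one_{(0,\tau)}(\D_0).
\]
Both operators have domain $H^1$ and a bounded inverse, and they have the same positive spectral projector $Q$. There is $d>0$, independent of $\alpha$, such that $|G|\ge d|\nabla|$. We assume $\alpha\le2d/\pi$.

Let $k$ be a self-adjoint operator whose kernel is smooth and compactly supported in $\{x\ne y\}$. The kernel $g(x,y)=\alpha^{-1}|x-y|k(x,y)$ has the same properties. It defines an element $g\in X$ with $\rho_g=0$, and $\D_g=\D_0-k$ by \eqref{eq:W}. Such operators $k$ are dense among the self-adjoint Hilbert--Schmidt operators, and $\one_{(0,\tau)}(\D_0)$ has finite rank. Hence $\|\D_g-B\|$ can be made arbitrarily small. The norms defined by $|B|^{1/2}$ and $|G|^{1/2}$ are equivalent, so by \eqref{eq:close} we can choose $g$ with
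\[
\big\||G|^{1/2}(P^+_g-Q)f\big\|\le\tfrac12\big\||G|^{1/2}f\big\|,\qquad f\in H^{1/2}.
\]
For $f\in P^\pm_gH^{1/2}$, this gives
\[
\pm\langle f,Gf\rangle=\big\||G|^{1/2}f\big\|^2-2\big\||G|^{1/2}(P^+_g-Q)f\big\|^2\ge\frac d2\langle f,|\nabla|f\rangle .
\]
By \eqref{eq:exchange}, every $\gamma\in\Gamma_q(P^+_g)$ therefore satisfies
\[
\E(\gamma)=\Tr(G\gamma)+\frac\alpha2\Tr(W_\gamma\gamma)-(c^2-\tau)\Tr\,\gamma
\ge\Big(\frac d2-\frac{\pi\alpha}4\Big)\Tr(|\nabla||\gamma|)-q(c^2-\tau).
\]
Thus $e_q(P^+_g)\ge-q(c^2-\tau)>\lambda-c^2\ge E_q$.
\end{proof}

\end{document}
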